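\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\Order}{\textsc{Order}}

\title{Min-max Ranking and Scheduling with Agent-Specific Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In min-max ranking, several agents share one ordering of a ground set, and the ordering is judged by the agent who is worst off. We study the version in which each agent also has her own cost for each element. Its simplest case is single-machine scheduling with scenarios: minimize the worst total weighted completion time when both weights and processing times depend on the scenario. This case has been known to be almost logarithmically hard to approximate since 2008, and to our knowledge no subpolynomial ratio was known.

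We give a randomized polynomial-time polylogarithmic approximation for any number of scenarios, with precedence constraints, when the weights or the processing times are polynomially bounded integers. For arbitrary numbers and instances of size $N$, we obtain ratio $(\log N)^{O(\log\log N)}$ in polynomial time and a polylogarithmic ratio in time $N^{O(\log^\delta N)}$, for any fixed $\delta>0$. The last two bounds hold for feedback arc set with any number of cost functions. The algorithms round a small, adaptively chosen part of a lift-and-project relaxation.
\end{abstract}

\section{Introduction}

Chen, Im, Moseley, Xu and Zhang~\cite{CIMXZ} asked for a single ordering that serves $k$ agents fairly, where each agent holds an instance of the submodular ranking problem of Azar and Gamzu~\cite{AG}. Their agents want different things, but they agree on the cost of waiting: every element takes one unit of time for everybody.

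Agents often disagree on this as well. A medical test can be routine for one group and risky for another. A job can be short in one scenario and long in another. This changes the problem substantially. With a common clock, orderings built for different agents can be interleaved at a small loss. With separate clocks, one element inserted for one agent can ruin the ordering for another. This paper gives approximation algorithms for separate clocks.

\subsection{Problem Definition}

An instance of \emph{min-max ranking with agent-specific costs} (RAC) has $n$ elements, possibly with acyclic precedence constraints, and $k$ agents. Agent $i$ has a cost $p_i(e)\ge0$ for each element $e$. She also has $m$ monotone submodular functions $f^{(i)}_j:2^{[n]}\to[0,1]$, with $f^{(i)}_j(\emptyset)=0$ and $f^{(i)}_j([n])=1$, and nonnegative integer weights $w^{(i)}_j$. The \emph{cover cost} $\mathrm{cov}_i(f,\pi)$ is the total $p_i$-cost of the shortest prefix of $\pi$ on which $f$ equals $1$. We seek an ordering $\pi$ that obeys the precedence constraints and minimizes
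\[
\max_{i\in[k]}\ \sum_{j=1}^m w^{(i)}_j\,\mathrm{cov}_i(f^{(i)}_j,\pi).
\]
We write $W=\max_i\sum_j w^{(i)}_j\ge 1$ and $N=n+km$. The model of~\cite{CIMXZ} is the case $p_i\equiv1$ without precedence constraints. An instance is \emph{additive} if all its functions are additive.

We solve additive RAC through \emph{min-max feedback arc set} (MFAS). Here we have a set $V$ of $n$ elements and $k$ agents. Agent $i$ pays $c_i(a,b)\ge0$ if $a$ is placed before $b$, and $c_i(a,a)=0$. We seek an ordering $\prec$ that minimizes $\max_i\sum_{a\prec b}c_i(a,b)$, and we write $N=n+k$. An instance is \emph{local} if each agent $i$ has an element $z_i$ such that $c_i(a,b)=0$ unless $z_i\in\{a,b\}$.

\subsection{Applications}

\paragraph{Scheduling with Scenarios.}
Let the elements be jobs, the agents be scenarios, and $f^{(i)}_j(S)=\mathbf 1[j\in S]$. Then additive RAC is the min-max version of $1|\mathrm{prec}|\sum w_jC_j$, with scenario-dependent weights and processing times, studied by Mastrolilli, Mutsanas and Svensson~\cite{MMS}.

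\paragraph{Test Protocols for Multiple Groups.}
Suppose that each diagnosis requires a known set of tests, and that both the frequency of a diagnosis and the burden of a test vary between groups. An additive function is covered exactly when its whole support has been chosen. So finding the fairest common protocol is additive RAC. For one group this is minimum latency set cover~\cite{HL}.

\paragraph{Fair Rank Aggregation.}
Suppose that each group of voters submits weighted pairwise preferences. Minimizing the largest violated weight of a group is MFAS. Minimizing the largest weight of backward arcs at a vertex of a digraph is local MFAS.

\subsection{Our Contributions}

All our algorithms are randomized and succeed with high probability. Running times are stated up to a polynomial factor in the input length, and logarithms are binary.

\begin{theorem}\label{thm:rac}
Additive RAC can be approximated within
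\begin{enumerate}
\item[(a)] $O(\log^{50}N\cdot\log 2W)$ in polynomial time;
\item[(b)] $(\log N)^{O(\log\log N)}$ in polynomial time;
\item[(c)] $(\log N)^{O(1/\delta)}$ in time $N^{O(\log^\delta N)}$, for every fixed $\delta\in(0,1)$.
\end{enumerate}
For scheduling with scenarios and integer processing times, $W$ in (a) can be replaced by the largest total processing time of a scenario.
\end{theorem}

\begin{theorem}\label{thm:mfas}
Local MFAS can be approximated within $O(\log^{25}N)$ in polynomial time. General MFAS admits the guarantees (b) and (c) of Theorem~\ref{thm:rac}.
\end{theorem}

Scheduling with scenarios has no $O(\log^{1-\epsilon}n)$-approximation unless NP has quasi-polynomial algorithms~\cite{MMS}, so a polylogarithmic loss cannot be avoided in general. Additivity cannot be dropped either: with coverage functions, RAC is hard to approximate within $2^{\log^{1-\epsilon}N}$ (Theorem~\ref{thm:hard}). We have not tried to optimize the exponents, and the degree of the running time is large.

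The proof has two parts. The first is a recursive rounding procedure. It replaces a threshold cut by a union of threshold cuts, each taken after conditioning on a nearby \emph{pivot}. The procedure needs $O(\log N/\log\log N)$ rounds of conditioning, so writing down all possible conditionings would take quasi-polynomial time. The second part avoids this. A local search alternates between solving the relaxation and changing the set of conditionings, until the set contains everything that the rounding procedure can ask for.

\subsection{Related Works}

\paragraph{Ranking.}
With unit costs, submodular ranking has ratio $\Theta(\log(1/\epsilon))$, where $\epsilon$ is the least nonzero marginal value~\cite{AG}. For $k$ agents, \cite{CIMXZ} obtains $O(\log(1/\epsilon)\log\min\{n,W\}\log k)$.

\paragraph{Robust Scheduling.}
Scenario models of scheduling go back to Daniels and Kouvelis~\cite{DK}; see also~\cite{KY}. The closest earlier work is~\cite{MMS}. Besides the hardness result, it gives a $2$-approximation for the unweighted case, where the objective is linear in the usual completion-time variables. Kasperski and Zieli\'nski~\cite{KZ} study other ways of aggregating scenarios. For the general case, the best ratio we know of that is independent of the input numbers is $O(k\log n\log\log n)$. It comes from adding up the scenarios and running the feedback arc set algorithm of~\cite{Sey,ENSS}.

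\paragraph{Optimization with Vector Costs.}
Polylogarithmic ratios are known for paths with vector costs in quasi-polynomial time~\cite{LXZ,MOT}, and for connectivity augmentation in polynomial time~\cite{TV}. For undirected cuts with per-vertex objectives, Charikar, Gupta and Schwartz~\cite{CGS} give an $O(\sqrt n)$-approximation and show that the natural relaxations have linear gaps.

\paragraph{Techniques.}
Our relaxation follows the lift-and-project idea of~\cite{SA,LS}, with conditioning replaced by reweighting, as in~\cite{BKS}. We use ball carving with exponential radii~\cite{Bar}, the choice between an in-ball and an out-ball~\cite{Sey,ENSS}, and the exponential shifts of Miller, Peng and Xu~\cite{MPX}. Our doubly exponential size classes are reminiscent of~\cite{Sey}. The only outside algorithmic result we need is that convex quadratic programs with rational data can be solved exactly in polynomial time~\cite{KTK}.

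\section{Warm-up: The Natural Relaxation}\label{sec:warm}

The natural relaxation of MFAS has a variable $x(a,b)\ge0$ for the event that $a$ precedes $b$. It imposes $x(a,b)+x(b,a)=1$ and the triangle inequalities.

\begin{proposition}
This relaxation has integrality gap at least $k/4$, even for scheduling with $0/1$ data in which no single pair costs more than the fractional optimum.
\end{proposition}

\begin{proof}
Take layers $V_i$, $i\in\mathbb Z_k$, of $k$ jobs each, where $k\ge3$. In scenario $i$, the jobs of $V_{i+1}$ have processing time $1$, the jobs of $V_i$ have weight $1$, and all other data are $0$. In any ordering, the median job of some $V_{i+1}$ precedes the median job of $V_i$. Scenario $i$ then pays at least $k^2/4$.

For $a\in V_i$ and $b\in V_j$ with $i\neq j$, put $x(a,b)=((i-j)\bmod k)/k$. Inside a layer put $x(a,b)=1/2$. This solution is feasible and costs $k$ in every scenario. The fractional optimum is at least $1$, because a cycle through the $k$ layers has $x$-length at least $1$, and averaging over such cycles shows that some scenario pays at least $k$.
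\end{proof}

The following informal picture explains what we add to the relaxation. Let $Y$ be a random prefix of a good ordering, and let $y(v)=\Pr[v\in Y]$. Cutting at a random threshold of $y$ is cheap for each agent in expectation. It is not cheap for all agents at once, since one agent's pairs may crowd into a thin band around the threshold. For $\eta>0$, put
\[
\Delta(u,v)=\Pr[v\in Y,u\notin Y]+\eta\Pr[u\in Y,v\notin Y].
\]
Then $y(v)=\max_u\,(y(v)-\Delta(u,v))$, and
\[
y(v)-\Delta(u,v)=y(u)-(1+\eta)\Pr[u\in Y,v\notin Y].
\]
So a threshold set of $y$ is a union of threshold sets of the distributions conditioned on $u\in Y$. The element $v$ is only affected by pivots $u$ close to it. Repeating this step on the complement of $Y$ conditions on an event $u\in Y$, $u'\notin Y$, with $u$ close to $u'$. Such an event is rare, so in the conditional distribution the thin band is wide again and we can recurse.

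\section{Pivot Rounding for MFAS}\label{sec:alg}

We scale the costs and assume $\opt\le1$. By adding agents with zero costs, we also assume that $N$ exceeds a sufficiently large constant. Put $\lambda=\lceil\log N\rceil$. The algorithm has two parameters, an integer $\beta\ge2$ and a number $\eta\in\{1,1/\lambda\}$. We use $\eta=1$ only for local instances. Define
\[
L=\lceil\log_\beta\lambda\rceil,\qquad
\Gamma=(10/\eta)^L,\qquad
\tau=\frac1{4\Gamma\lambda^4},\qquad
J=\Big\lceil\frac{\lambda}{\log\lambda}\Big\rceil,\qquad
r_j=\lambda^{-2}\tau^j .
\]

\subsection{The Relaxation}

There are variables $x(a,b)\ge0$ with
\begin{equation}\label{eq:x}
x(a,a)=0,\qquad x(a,b)+x(b,a)=1\ \ (a\ne b),\qquad \sum_{a,b}c_i(a,b)x(a,b)\le1\ \ (i\in[k]).
\end{equation}
We write $x^+=x$ and $x^-(a,b)=x(b,a)$, and define $c_i^+$ and $c_i^-$ in the same way.

The other variables are indexed by the nodes of a forest of depth at most $J$. There is one root for each pair $(z,\sigma)\in V\times\{+,-\}$, and $\sigma$ is its \emph{sign}. A node $\nu$ of depth less than $J$ has a family of \emph{pivots}. A pivot $C$ is a nonempty subset of $V$ together with a \emph{class} $\ell(C)\in\{0,\dots,L\}$. The same subset may occur in several pivots. Each pivot $C$ gives a child $\nu C$, whose sign is opposite to that of $\nu$. A pivot used as an argument denotes an average, so $y(C)=\frac1{|C|}\sum_{u\in C}y(u)$ and $d(C,v)=\frac1{|C|}\sum_{u\in C}d(u,v)$.

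A node $\nu$ of sign $\sigma$ has variables $\mu_\nu$, $y_\nu(v)$ and $d_\nu(a,b)\ge0$. They satisfy
\begin{gather}
d_\nu(a,a)=0,\qquad d_\nu(a,c)\le d_\nu(a,b)+d_\nu(b,c),\qquad d_\nu(a,b)-d_\nu(b,a)=y_\nu(a)-y_\nu(b),\label{eq:metric}\\
\sum_{a,b}c_i^\sigma(a,b)\,d_\nu(a,b)\le\mu_\nu\qquad(i\in[k]).\label{eq:cost}
\end{gather}
For a root $\nu=(z,\sigma)$ we require
\begin{equation}\label{eq:root}
\mu_\nu=1,\qquad y_\nu(v)=1-x^\sigma(z,v),\qquad d_\nu(a,b)\le x^\sigma(a,b).
\end{equation}
For a child $\nu C$ we require
\begin{equation}\label{eq:link}
\mu_{\nu C}=(1+\eta)y_\nu(C),\qquad y_{\nu C}(v)=(1+\eta)d_\nu(C,v),\qquad d_{\nu C}(b,a)\le(1+\eta)d_\nu(a,b).
\end{equation}

\begin{lemma}\label{lem:feas}
If $\opt\le1$, then \eqref{eq:x}--\eqref{eq:link} is feasible for every forest.
\end{lemma}

\begin{proof}
Let $x$ describe an optimal ordering. We give each node a number $g\ge0$ and a set $Y$, which is a prefix if the sign is $+$ and a suffix if it is $-$. The root $(z,\sigma)$ gets $g=1$ and the prefix that ends, or the suffix that starts, at $z$. If $\nu$ has $(g,Y)$, then $\nu C$ gets $\big((1+\eta)g\,|C\cap Y|/|C|,\ V\setminus Y\big)$. Put $\mu=g$, $y(v)=g\mathbf 1[v\in Y]$ and $d(a,b)=g\mathbf 1[a\in Y,b\notin Y]$. Constraint \eqref{eq:cost} holds because the optimal ordering pays for every pair in its sum. The others are immediate.
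\end{proof}

Fix a node $\nu$ of depth $j<J$, and drop it from the notation. Define
\[
D(u,v)=d(u,v)+d(v,u),\qquad \Delta(u,v)=d(v,u)+\eta\,d(u,v).
\]
Then $D$ is a pseudometric and $\eta D\le\Delta\le D$. The \emph{bonus} of class $\ell$ at this node is
\[
b_\ell=(10/\eta)^{L-\ell}\cdot2\lambda^3r_{j+1},\qquad\text{so that}\qquad b_L=2\lambda^3r_{j+1},\quad b_0=\frac{r_j}{2\lambda}.
\]
The \emph{score} of a pivot $C$ for an element $v$ is
\begin{equation}\label{eq:score}
S_C(v)=y(v)-\Delta(C,v)+b_{\ell(C)}=y(C)+b_{\ell(C)}-y_{\nu C}(v).
\end{equation}
The second equality follows from \eqref{eq:metric} and \eqref{eq:link}. We call $C$ \emph{near-best} for $v$ if $S_C(v)\ge\max_{C'}S_{C'}(v)-b_L$. If $\{v\}$ is a pivot of class $L$, then its score for $v$ is $y(v)+b_L$. In that case,
\begin{equation}\label{eq:near}
C\text{ is near-best for }v\quad\Longrightarrow\quad \Delta(C,v)\le b_{\ell(C)}\ \text{ and }\ D(C,v)\le r_j/2 .
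\end{equation}

\begin{definition}
A forest and a feasible solution are \emph{adapted} if each node has at most $N^2$ pivots and there are \emph{lists} $U_\nu\subseteq V$, equal to $V$ at the roots, with the following properties. For every node $\nu$ of depth less than $J$ and every $v\in U_\nu$:
\begin{enumerate}
\item[(i)] $\{v\}$ is a pivot of $\nu$ of class $L$;
\item[(ii)] $v\in U_{\nu C}$ for every pivot $C$ of $\nu$ that is near-best for $v$.
\end{enumerate}
\end{definition}

\subsection{The Rounding Procedure}

Given an adapted forest and solution, we run $\Order(V)$. All random draws are independent. We describe them as real numbers; as usual, polynomially many bits suffice.

\paragraph{Procedure $\Order(R)$.} If $|R|=1$, return its only ordering. Otherwise:
\begin{enumerate}
\item Pick any $z\in R$. The two sets $\{v\in R:x^\sigma(z,v)<1/2\}$, $\sigma\in\{+,-\}$, meet only in $z$. Choose $\sigma$ so that its set has at most $2|R|/3$ elements. Let $\nu$ be the root $(z,\sigma)$.
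\item Draw $\varrho$ from the exponential distribution with mean $1/(16\lambda)$. If $\varrho>1/4$, abort. Put $\theta=1-r_0-\varrho$.
\item Put $A=\{v\in R:|y_\nu(v)-\theta|\le2r_0\}$ and
$X=\{v\in R\setminus A:y_\nu(v)>\theta\}\cup\Split(\nu,A,\theta)$.
\item Order $X$ and $R\setminus X$ recursively. Place $X$ first if $\sigma=+$ and last if $\sigma=-$.
\end{enumerate}

\paragraph{Procedure $\Split(\nu,A,\theta)$.} If $A=\emptyset$, return $\emptyset$. Otherwise the call is a \emph{task}. Let $j$ be the depth of $\nu$, and put $r=r_j$, $r'=r_{j+1}$ and $\bar r=(1+1/\lambda)r'$.
\begin{enumerate}
\item If $j<J$, draw an exponential variable $\delta_C$ with mean $\lambda r'$ for each pivot $C$ of $\nu$. Draw $\theta'$ uniformly from $[\theta-(1-1/\lambda)r,\ \theta+(1-1/\lambda)r]$. For $v\in A$ put
\[
t_C(v)=S_C(v)+\delta_C-\theta',\qquad t(v)=\max_Ct_C(v),\qquad K(v)=|\{C:t_C(v)\ge t(v)-4r'\}|.
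\]
\item The task \emph{fails} if $j=J$, if some $\delta_C>\lambda^3r'$, or if some $K(v)>\lambda$. In that case return $\{v\in A:y_\nu(v)>\theta\}$.
\item For each pivot $C$ put
\begin{align*}
A_C&=\{v\in A:\ t_C(v)\ge-\bar r\ \text{ and }\ t(v)\le\bar r\},\qquad
\theta_C=y_\nu(C)+b_{\ell(C)}+\delta_C-\theta',\\
X_C&=\{v\in A\setminus A_C:t_C(v)>0\}\ \cup\ \big(A_C\setminus\Split(\nu C,A_C,\theta_C)\big).
\end{align*}
\item Return $\bigcup_CX_C$.
\end{enumerate}
The tasks started in step 3 are the \emph{subtasks} of this task. A task started by $\Order$ is a \emph{root task}. By \eqref{eq:score},
\begin{equation}\label{eq:t}
t_C(v)=\theta_C-y_{\nu C}(v).
\end{equation}

\section{Analysis}\label{sec:analysis}

Put $\alpha=10^4\lambda^{21}\Gamma^4$. Theorem~\ref{thm:mfas} rests on two lemmas.

\begin{lemma}\label{lem:search}
In time $N^{O(\beta)}$ one can either find an adapted forest and solution, or certify that $\opt>1$.
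\end{lemma}

\begin{lemma}\label{lem:round}
Suppose that $\eta=1/\lambda$, or that $\eta=1$ and the instance is local. Given an adapted forest and solution, $\Order(V)$ runs in polynomial time. With probability at least $1/2$, it returns an ordering in which every agent pays at most $\alpha$.
\end{lemma}

We first derive the theorem. Lemma~\ref{lem:round} is proved in the rest of this section, and Lemma~\ref{lem:search} in Section~\ref{sec:search}.

\begin{proof}[Proof of Theorem~\ref{thm:mfas}]
Let $c_{\min}$ and $c_{\max}$ be the smallest and largest positive costs. For every power of two $T\in[c_{\min}/(4\alpha),2n^2c_{\max}]$, divide the costs by $T$, apply Lemma~\ref{lem:search}, and round $\lambda$ times. Keep the best ordering. With high probability its cost is at most $2\alpha\opt$. This includes the case $\opt=0$, where the smallest $T$ forces a cost below $c_{\min}$.

For local instances take $\eta=1$ and $\beta=10$. Then $\Gamma\le10\lambda$ and $\alpha=O(\lambda^{25})$. For general instances take $\eta=1/\lambda$. The choice $\beta=10$ gives $\Gamma=\lambda^{O(\log\lambda)}$, which is (b). The choice $\beta=\lceil\lambda^\delta\rceil$ gives $L\le\lceil1/\delta\rceil$ and $\Gamma=\lambda^{O(1/\delta)}$, which is (c).
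\end{proof}

The first step is to show that a task agrees with its threshold outside a band, and that $\mu_\nu$ is not much larger than the width of this band.

\begin{lemma}\label{lem:task}
Every task $\Split(\nu,A,\theta)$ of depth $j$ has the following properties.
\begin{enumerate}
\item[(a)] $A\subseteq U_\nu$.
\item[(b)] Its output contains every $v\in A$ with $y_\nu(v)\ge\theta+r_j$ and no $v$ with $y_\nu(v)\le\theta-r_j$.
\item[(c)] $\mu_\nu\le3\tau^{-2}r_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This holds at the roots. Suppose that a task does not fail and that $v\in A_C$. Then $t_C(v)\ge t(v)-4r'$. Hence $S_C(v)$ is within $4r'+\lambda^3r'\le b_L$ of the best score. So $C$ is near-best for $v$, and $v\in U_{\nu C}$ by induction.

(b) We use induction from the deepest tasks upward. The claim is clear for a failed task. Otherwise \eqref{eq:t} and the induction hypothesis give, for all $v\in A$,
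\begin{equation}\label{eq:XC}
t_C(v)\ge r'\ \Rightarrow\ v\in X_C,\qquad\qquad t_C(v)\le-r'\ \Rightarrow\ v\notin X_C.
\end{equation}
The pivot $\{v\}$ exists, $\Delta\ge0$, and $\delta_C\le b_0/2$ for all $C$. Therefore
\[
y_\nu(v)\le t(v)+\theta'\le y_\nu(v)+\frac{3r}{4\lambda}.
\]
If $y_\nu(v)\ge\theta+r$, then $t(v)\ge r/\lambda\ge r'$. If $y_\nu(v)\le\theta-r$, then $t(v)\le-r/(4\lambda)\le-r'$. Now apply \eqref{eq:XC}.

(c) For $j\le1$ we have $\mu_\nu\le2\le3\tau^{-2}r_j$. For $j\ge2$, write $\nu=\nu_1C_1$ and $\nu_1=\nu_2C_2$, and take any $v\in A$. By the proof of (a), both $C_1$ and $C_2$ are near-best for $v$ at their nodes. By \eqref{eq:metric}, \eqref{eq:link} and \eqref{eq:near},
\[
y_{\nu_1}(C_1)\le y_{\nu_1}(v)+D_{\nu_1}(C_1,v)\le2D_{\nu_2}(C_2,v)+D_{\nu_1}(C_1,v)\le r_{j-2}+r_{j-1}/2 .
\]
Hence $\mu_\nu\le3r_{j-2}=3\tau^{-2}r_j$.
\end{proof}

By part (b), the set $X$ in $\Order(R)$ contains $z$. All its elements satisfy $x^\sigma(z,v)<\varrho+2r_0<1/2$. Thus
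\begin{equation}\label{eq:bal}
1\le|X|\le2|R|/3,
\end{equation}
and there are fewer than $n$ root tasks. An element lies in at most $\lambda$ subtasks of a task. So there are at most $n^2(J+1)\lambda^J\le N^4$ tasks, and the running time is polynomial.

Fix an agent $i$. The \emph{volume} of a task $\Split(\nu,A,\theta)$ of depth $j$ and sign $\sigma$ is
\[
\frac1{r_j}\sum_{a,b\in A}c_i^\sigma(a,b)\,d_\nu(a,b).
\]
It is at most $3\tau^{-2}$ by \eqref{eq:cost} and Lemma~\ref{lem:task}(c). If $\eta=1/\lambda$, we define the \emph{charge} $M$ of the task to be its volume. If $\eta=1$, we define $M=3\tau^{-2}\mathbf 1[z_i\in A]$. In both cases $M$ lies between the volume and $3\tau^{-2}$; for $\eta=1$ this uses locality.

\begin{lemma}\label{lem:charge}
If the run does not abort and no task fails, then agent $i$ pays at most $\lambda^2+(2\lambda/\tau)\sum M$, where the sum is over all tasks.
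\end{lemma}

\begin{proof}
Say that a task with output $X$ \emph{cuts} the pair $(a,b)$ if $a\in X$ and $b\in A\setminus X$. The cost of this pair is $c_i^\sigma(a,b)$. The cut pairs with $d_\nu(a,b)>r'/(2\lambda)$ cost at most $(2\lambda/\tau)M$ in total.

Consider any other cut pair. By \eqref{eq:t}, \eqref{eq:link} and the triangle inequality, every pivot $C$ satisfies
\[
t_C(a)-t_C(b)=(1+\eta)\big(d_\nu(C,b)-d_\nu(C,a)\big)\le r'/\lambda .
\]
Choose $C$ with $a\in X_C$. By \eqref{eq:XC}, $t_C(a)>-r'$ and $t(b)<r'$. Hence $t_C(b)>-\bar r$ and $t(a)<\bar r$, so both $a$ and $b$ lie in $A_C$. The subtask for $C$ therefore cuts $(b,a)$, and $c_i^{-\sigma}(b,a)=c_i^\sigma(a,b)$. By induction, the pairs cut by a task cost at most $2\lambda/\tau$ times the total charge of the task and its descendants.

The relative order of two elements is decided in one call $\Order(R)$, with $a\in X$ and $b\in R\setminus X$, at cost $c_i^\sigma(a,b)$. By \eqref{eq:x}, the pairs with $x^\sigma(a,b)>r_0$ cost at most $1/r_0=\lambda^2$ over all calls. For any other pair, \eqref{eq:metric} and \eqref{eq:root} give $y_\nu(a)-y_\nu(b)\le r_0$. Also $y_\nu(a)>\theta-r_0$ and $y_\nu(b)<\theta+r_0$ by Lemma~\ref{lem:task}(b). So $a,b\in A$, and the root task cuts $(a,b)$.
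\end{proof}

Next we show that a task passes on hardly more than its own charge, in expectation.

\begin{lemma}\label{lem:branch}
Consider a task of depth less than $J$, conditioned on everything before it starts.
\begin{enumerate}
\item[(a)] It fails with probability $N^{-\omega(1)}$.
\item[(b)] Each $v\in A$ lies in at most $(1+7/\lambda)\tau$ subtasks in expectation.
\item[(c)] The total charge $Z$ of its subtasks satisfies $\E Z\le(1+9/\lambda)M$, and always $Z\le B:=6\lambda\tau^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in~\cite{MPX}, we have $\Pr[K(v)>q]\le(4/\lambda)^q$ for $q\ge1$. To see this, assume that there are more than $q$ pivots. Condition on which $q$ of them have the largest values $S_C(v)+\delta_C$, and on the values of the others. Let $h$ be the largest of the other values. The top $q$ values are now independent, and each is conditioned to exceed $h$. By memorylessness, each is at most $h+4r'$ with probability at most $1-e^{-4/\lambda}\le4/\lambda$. The event $K(v)>q$ requires this for all $q$ of them.

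So the task fails with probability at most $N^2e^{-\lambda^2}+n(4/\lambda)^\lambda$, which proves (a).

An element $v$ lies in at most $K(v)$ sets $A_C$, and it lies in none unless $|t(v)|\le\bar r$. The number $K(v)$ does not depend on $\theta'$. Averaging first over $\theta'$, the expected number of subtasks containing $v$ is at most
\[
\frac{\bar r}{(1-1/\lambda)r}\cdot\E K(v)\le\frac{(1+1/\lambda)\tau}{(1-1/\lambda)(1-4/\lambda)}\le(1+7/\lambda)\tau .
\]

For $\eta=1$, part (c) follows from (b), since $z_i$ lies in at most $\lambda$ subtasks. For $\eta=1/\lambda$, \eqref{eq:link} gives
\[
Z\le\frac{1+\eta}{\tau r}\sum_{a,b\in A}c_i^\sigma(a,b)\,d_\nu(a,b)\cdot\#\{\text{subtasks containing }a\}.
\]
By (b), $\E Z\le(1+1/\lambda)(1+7/\lambda)M\le(1+9/\lambda)M$. Also $Z\le2\lambda M/\tau\le B$.
\end{proof}

\begin{lemma}\label{lem:roots}
With probability at least $1-2N^{-2}$, the run does not abort and every element lies in at most $20\lambda$ root tasks. In that event, the root tasks have total charge at most $60\lambda\tau^{-2}$ for each agent.
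\end{lemma}

\begin{proof}
The run aborts with probability at most $ne^{-4\lambda}\le N^{-3}$. Say that a call $\Order(R)$ \emph{touches} $v\in R$ if $\varrho\ge x^\sigma(z,v)-3r_0$. This is necessary for $v\in A$. Given a touch, we have $\varrho>x^\sigma(z,v)+r_0$ with probability at least $e^{-64/\lambda}\ge1/2$. In that case either the run aborts or $v\in X$. By \eqref{eq:bal}, this happens at most $\log_{3/2}n+1\le2\lambda$ times for each $v$. So $v$ is touched more than $20\lambda$ times with probability at most $\Pr[\mathrm{Bin}(20\lambda,1/2)\le2\lambda]\le N^{-3}$.

For $\eta=1$ the bound on the charge is immediate. For $\eta=1/\lambda$, \eqref{eq:root} and \eqref{eq:x} bound the total charge by $20\lambda\,r_0^{-1}\sum_{a,b}c_i(a,b)x(a,b)\le20\lambda^3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
By Lemma~\ref{lem:branch}(b), the expected number of tasks of depth $J$ is at most $n^2(2\tau)^J\le n^2\lambda^{-4J}\le N^{-2}$. There are at most $N^4$ tasks in all. So by Lemma~\ref{lem:branch}(a), no task fails with probability $1-O(N^{-2})$.

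Fix an agent. Let $Q$ denote the total charge of a task and its descendants. Put
\[
\xi=\frac1{\lambda^2B},\qquad \kappa_J=1,\qquad \kappa_j=1+(1+11/\lambda)\kappa_{j+1}.
\]
Then $\kappa_j\le(J+1)(1+11/\lambda)^J\le\lambda$. We claim that a task of depth $j$ satisfies $\E e^{\xi Q}\le e^{\xi\kappa_jM}$. This is clear for $j=J$. For $j<J$, the subtasks run independently once the draws of the task are fixed. By induction, $\E e^{\xi Q}\le e^{\xi M}\,\E e^{\xi\kappa_{j+1}Z}$. We have $\xi\kappa_{j+1}Z\le1/\lambda$, and $e^u\le1+(1+1/\lambda)u$ on $[0,1/\lambda]$. Lemma~\ref{lem:branch}(c) now gives
\[
\E e^{\xi Q}\le e^{\xi M}\big(1+(1+11/\lambda)\xi\kappa_{j+1}M\big)\le e^{\xi\kappa_jM}.
\]

Consequently $\exp\big(\xi\sum(Q-\lambda M)\big)$, with the sum over the root tasks completed so far, is a supermartingale. By Markov's inequality, the final sum $\sum(Q-\lambda M)$ is at most $3\lambda/\xi=18\lambda^4\tau^{-3}$ with probability at least $1-N^{-3}$. Take a union bound over the agents and apply Lemma~\ref{lem:roots}. With probability at least $1/2$, there is no abort and no failure, and every agent has total charge at most
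\[
60\lambda^2\tau^{-2}+18\lambda^4\tau^{-3}\le19\lambda^4\tau^{-3}.
\]
By Lemma~\ref{lem:charge}, every agent pays at most $39\lambda^5\tau^{-4}\le\alpha$.
\end{proof}

\section{Finding an Adapted Forest}\label{sec:search}

We now prove Lemma~\ref{lem:search}. The difficulty is circular. The right pivots depend on the solution, and adding pivots changes the solution. We stabilize the solution with a convex objective, and we show that each new pivot or list entry raises the optimal value by more than its later removal can cost.

\subsection{The Local Search}

Put $\Lambda=4(L+1)$. Every node has a \emph{capacity} $s$, a \emph{weight} $\omega$ and a list $U_\nu$. Initially there are only roots, with $s=n$, $\omega=1$ and $U_\nu=V$. At a node with capacity $s$ and weight $\omega$, define for $0\le\ell\le L$
\[
s_{-1}=s,\qquad s_\ell=\big\lceil s/2^{\beta^\ell}\big\rceil,\qquad \rho_\ell=s_\ell/s,\qquad \gamma_\ell=2^{-13}\rho_\ell^2\,\omega .
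\]
Note that $s_L=1$. A pivot $C$ of class $\ell$ has exactly $s_\ell$ elements, and they never change. The child $\nu C$ has capacity $s_{\ell-1}$ and weight $\gamma_\ell/(32\Lambda)$. The elements of $U_{\nu C}$ are the \emph{clients} of $C$. The pivot also has a set of \emph{members}, which is a subset of $C\cap U_\nu$.

Let $\psi(t)=(\max\{0,1-t\})^2$. A \emph{penalty} is a term of the form $\text{weight}\cdot\psi(\text{argument})$. Each node $\nu$ of depth less than $J$ has the following penalties, for each class $\ell$ and each pivot $C$ of that class.
\begin{center}
\begin{tabular}{llll}
type & one for each & weight & argument\\ \hline
pair & $(u,v)\in U_\nu\times U_\nu$ & $\omega/s$ & $\Delta(u,v)/(0.8\,b_\ell)$\\
member & member $v$ of $C$ & $\omega\rho_\ell$ & $\Delta(C,v)/(0.8\,b_\ell)$\\
watch & $v\in U_\nu$, for each $C$ & $\gamma_\ell$ & $\Delta(C,v)/(2b_\ell)$\\
client & client $v$ of $C$ & $\gamma_\ell$ & $\Delta(C,v)/(2b_\ell)$
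\end{tabular}
\end{center}
A pair penalty \emph{involves} $u$ and $v$, and the other penalties involve $v$. All arguments are linear and nonnegative, so a penalty never exceeds its weight.

In each iteration we minimize the sum of the current penalties. The constraints are \eqref{eq:x}--\eqref{eq:link} for \emph{all nodes ever created}, including deleted ones. This is a convex quadratic program. If it is infeasible, then $\opt>1$ by Lemma~\ref{lem:feas}. Otherwise let $F$ be its value and fix an optimal solution.

We then make one move, at a node of depth less than $J$. The move is taken from the first of the three groups below that offers one anywhere in the forest. If there is no move, we stop. To \emph{evict} a client $v$ of $C$ means to remove $v$ from the lists, and from the member sets of the pivots, of $\nu C$ and all its descendants. Below, $C$ is a pivot of $\nu$ of class $\ell$.

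\paragraph{Cleanup.}
\begin{enumerate}
\item[(C1)] If a member $v$ of $C$ has $\Delta(C,v)\ge0.8\,b_\ell$, it ceases to be a member.
\item[(C2)] If a client $v$ of $C$ has $\Delta(C,v)\ge2b_\ell$, evict it.
\item[(C3)] If $C$ has at most $s_\ell/128$ members, delete $C$ and the subtree of $\nu C$.
\end{enumerate}

\paragraph{Creation.} A new pivot starts with no clients and with all its elements as members.
\begin{enumerate}
\item[(N1)] If $v\in U_\nu$ is not a member of a pivot of class $L$, create the pivot $\{v\}$ of class $L$.
\item[(N2)] If $\ell\ge1$ and $C$ has $s_{\ell-1}$ clients, make the set of these clients a new pivot of class $\ell-1$. Evict them from all pivots of $\nu$ of class $\ell$.
\end{enumerate}

\paragraph{Insertion.}
\begin{enumerate}
\item[(I)] If $v\in U_\nu\setminus U_{\nu C}$ has $\Delta(C,v)\le b_\ell$ and is not a member of a pivot of $\nu$ of class $\ell-1$, add $v$ to $U_{\nu C}$.
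\end{enumerate}

\subsection{Correctness}

The moves preserve four invariants at every node.
\begin{enumerate}
\item $U_{\nu C}\subseteq U_\nu$, and no list exceeds its capacity. Indeed, an insertion occurs only when (N2) does not apply, and a child of class $0$ has the capacity of its parent.
\item A client of a pivot of class $\ell$ is not a member of a pivot of class $\ell-1$. This is enforced by (I) and (N2).
\item Each element is a member of at most one pivot of each class. This follows from (N1), (N2) and the previous invariant.
\item There are at most $128/\rho_\ell$ pivots of class $\ell$. Indeed, a creation occurs only when (C3) does not apply. Right after it, the pivots of class $\ell$ have disjoint member sets of size more than $s_\ell/128$ inside a list of size at most $s$.
\end{enumerate}

\begin{lemma}\label{lem:stop}
If no move applies, then the forest and the solution are adapted.
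\end{lemma}

\begin{proof}
A node has at most $128(L+1)n\le N^2$ pivots. Property (i) holds because (N1) does not apply. For (ii), let $C$ of class $\ell$ be near-best for $v\in U_\nu$. Then $\Delta(C,v)\le b_\ell$ by \eqref{eq:near}. Suppose that $v$ were a member of a pivot $C'$ of class $\ell-1$. Since (C1) does not apply,
\[
S_{C'}(v)>y(v)+0.2\,b_{\ell-1}\ge y(v)+2b_\ell\ge S_C(v)+b_L,
\]
which is a contradiction. Since (I) does not apply, $v$ is already a client of $C$.
\end{proof}

\subsection{Running Time}

We need two estimates on the weights and one on the effect of adding penalties.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(a)] The penalties at $\nu$ and its descendants that involve a given element have total weight at most $\Lambda\omega_\nu$.
\item[(b)] Every node has weight at least some $\omega_{\min}=N^{-O(\beta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
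(a) We use induction from the leaves and consider one class $\ell$. The pair penalties contribute at most $2\omega$, and the member penalty at most $\omega$. Each of the at most $128/\rho_\ell$ pivots contributes at most $2\gamma_\ell$ at $\nu$, and at most $\gamma_\ell/32$ in its subtree. The sum is less than $4\omega$, and there are $L+1$ classes.

(b) We claim that $\rho_\ell\ge(s_{\ell-1}/(2s))^\beta$. For $\ell=0$ this holds because $\rho_0\ge1/2$. For $\ell\ge1$ we have $s_{\ell-1}/(2s)\le\max\{1/s,\,2^{-\beta^{\ell-1}}\}$, and the $\beta$-th power of the right side is at most $\max\{1/s,\,2^{-\beta^\ell}\}\le\rho_\ell$.

The number $s_{\ell-1}/s$ is the ratio of the child's capacity to the parent's. So the product of the factors $\rho_\ell$ along a path from a root is at least $(2^Jn)^{-\beta}$. Every weight is therefore at least $(2^{18}\Lambda)^{-J}(2^Jn)^{-2\beta}$. This is $N^{-O(\beta)}$, since $\Lambda=O(\log\lambda)$.
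\end{proof}

Say that a new penalty of weight $w$ is \emph{supported} by $q$ old penalties if three conditions hold. Its argument is the average of their arguments. Each of them has weight at least $w/q$. Each of them has argument at most $1/2$ at the current optimal solution.

\begin{lemma}\label{lem:gain}
Suppose that we add variables, constraints and penalties, and that the program stays feasible. Suppose also that new penalties of total weight $w$ are supported by disjoint sets of old penalties. Then $F$ increases by at least $w/16$.
\end{lemma}

\begin{proof}
Take any feasible solution of the new program. It restricts to a feasible solution of the old one. For an old penalty, let $t$ be its argument at the old optimum and $t'$ its argument at this solution. Put
\[
G(t',t)=\psi(t')-\psi(t)-\psi'(t)(t'-t)\ge0.
\]
By first-order optimality, the old penalties sum to at least $F+\sum\text{weight}\cdot G(t',t)$ at this solution.

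For $t\le1/2$, the function $G(\cdot,t)$ is convex and equals $(t'-t)^2$ for $t'\le1$. Its tangent at $t+1/4$ gives $G(t',t)\ge t'/2-5/16$. Now take a supported penalty with weight $w_0$ and argument $\bar t$. This penalty and the $G$-terms of its supporters contribute at least
\[
w_0\big(\psi(\bar t)+\max\{0,\ \bar t/2-5/16\}\big).
\]
The first summand is at least $1/16$ if $\bar t\le3/4$, and the second is at least $1/16$ otherwise.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
By Lemma~\ref{lem:stop}, it suffices to bound the number of moves. Attach a \emph{deposit} of $\gamma_\ell/32$ to each client of each pivot of class $\ell$. Attach a deposit of $s_\ell\omega\rho_\ell/64$ to each pivot of class $\ell$. Let
\[
\Psi=F-(\text{sum of the current deposits}).
\]
Initially $\Psi\ge0$. By Lemma~\ref{lem:weights}(a), always $\Psi\le F\le2n^2\Lambda$.

Adding constraints or penalties does not decrease $F$. Removing a penalty decreases $F$ by at most its weight. Removing a penalty whose argument is at least $1$ at the optimum does not change $F$, since $\psi$ and $\psi'$ vanish there. When a client is evicted, the penalties lost in the subtree have weight at most $\Lambda\omega_{\nu C}=\gamma_\ell/32$, by Lemma~\ref{lem:weights}(a). This loss is covered by the released deposit. So for an eviction we only need to account for the client penalty at $\nu$ itself.

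\emph{Moves (C1) and (C2).} The penalty removed at $\nu$ has argument at least $1$. So $\Psi$ does not decrease.

\emph{Move (C3).} Every penalty in the subtree involves a client of $C$, so these penalties are covered by the clients' deposits. The member, watch and client penalties of $C$ weigh at most
\[
\frac{s_\ell}{128}\,\omega\rho_\ell+2s\gamma_\ell=(2^{-7}+2^{-12})\,s_\ell\omega\rho_\ell .
\]
This is less than the deposit of $C$. So $\Psi$ does not decrease.

\emph{Move (I).} The new client penalty is supported by the watch penalty for $C$ and $v$. So $F$ rises by at least $\gamma_\ell/16$, and $\Psi$ rises by at least $\gamma_\ell/32\ge\omega_{\min}$.

\emph{Moves (N1) and (N2).} Let $C'$ be the new pivot and $\ell'$ its class. We claim that $\Delta(u,v)\le0.4\,b_{\ell'}$ for all $u,v\in C'$. This is trivial for (N1). For (N2), move (C2) does not apply, so
\[
\Delta(u,v)\le D(u,v)\le D(C,u)+D(C,v)<4b_\ell/\eta=0.4\,b_{\ell-1}.
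\]
Hence the member penalty of each $v\in C'$ is supported by the pair penalties of class $\ell'$ for the pairs $(u,v)$ with $u\in C'$. Put $H=s_{\ell'}\omega\rho_{\ell'}$. By Lemma~\ref{lem:gain}, creating $C'$ raises $F$ by at least $H/16$. The new deposit is $H/64$. In (N2), the evictions then remove client penalties at $\nu$ of total weight at most
\[
s_{\ell-1}\cdot\frac{128}{\rho_\ell}\cdot\gamma_\ell=\frac{s_{\ell-1}\,\omega\rho_\ell}{64}\le \frac H{64}.
\]
So $\Psi$ rises by at least $H/32\ge\omega_{\min}/(32n)$.

It follows that there are $N^{O(\beta)}$ creations and insertions. Each cleanup removes a member, a client or a pivot introduced by one of those moves. So there are $N^{O(\beta)}$ moves in total, and at most as many nodes are created. Each quadratic program has size $N^{O(\beta)}$ times a polynomial in the input length, and is solved by~\cite{KTK}.
\end{proof}

\section{Approximation and Inapproximability for RAC}

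\subsection{Additive Functions}

\begin{proof}[Proof of Theorem~\ref{thm:rac}]
As in the proof of Theorem~\ref{thm:mfas}, we try powers of two $T$ and consider one with $\opt\le T$. It suffices to build an MFAS instance with optimum at most $1$, and to show that any ordering of cost at most $\alpha$ gives a ranking whose cost is at most $T$ times the claimed ratio.

We can force $a$ to precede $b$ by adding a local agent whose only cost is $c(b,a)=\alpha+1$. We force the given precedence constraints in this way. For each function $f^{(i)}_j$ of positive weight we add a new element, its \emph{token}, and force it to follow the support of the function. The cover cost of the function is then at most the $p_i$-cost of the original elements before its token. Let $\pi^*$ be an optimal ranking with each token placed right after the last element of its support. In $\pi^*$ this bound is an equality.

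\emph{Parts (b) and (c).} Let agent $i$ pay $p_i(e)w^{(i)}_j/T$ when $e$ precedes the token of $f^{(i)}_j$. Then $\pi^*$ has cost at most $1$, and an ordering of cost at most $\alpha$ gives a ranking of cost at most $\alpha T$. The instance has size polynomial in $N$, so Lemmas~\ref{lem:search} and~\ref{lem:round} apply with the same parameters as in Theorem~\ref{thm:mfas}.

\emph{Part (a).} We may assume $\log W\le N$, since otherwise (b) is stronger. Put $h=\lceil\log W\rceil$ and $T_q=2^qT/W$ for $0\le q\le h$. For each agent $i$ and each $q$, add a \emph{marker} element $z_{i,q}$ and two local agents.
\begin{itemize}
\item The first pays $p_i(e)/T_q$ for each original element $e$ placed before $z_{i,q}$.
\item The second pays $w^{(i)}_jT_q/T$ for each token of agent $i$, of weight $w^{(i)}_j$, placed after $z_{i,q}$.
\end{itemize}
Also force all tokens of agent $i$ to precede $z_{i,h}$.

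Insert $z_{i,q}$ into $\pi^*$ just before the first element at which the cumulative $p_i$-cost exceeds $T_q$, or at the end if there is none. The first agent pays at most $1$. Every token of agent $i$ after the marker has cover cost more than $T_q$. So these tokens have total weight at most $T/T_q$, and the second agent pays at most $1$. There are no such tokens for $q=h$, because $T_h\ge T$ and positive weights are at least $1$. Thus the instance is local, has size polynomial in $N$, and has optimum at most $1$.

Take an ordering of cost at most $\alpha=O(\log^{25}N)$. A function whose token precedes $z_{i,q}$ has cover cost at most $\alpha T_q$. The tokens of agent $i$ after $z_{i,q}$ have total weight at most $\alpha T/T_q$. Group the tokens by the least $q$ for which they precede $z_{i,q}$. Agent $i$ pays at most
\[
W\cdot\alpha T_0+\sum_{q=0}^{h-1}\frac{\alpha T}{T_q}\cdot\alpha T_{q+1}=(\alpha+2\alpha^2h)\,T .
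\]

For scheduling, the cost of a scenario is $\sum_{e\preceq j}p(e)w_j$. This is unchanged if we exchange weights with processing times and reverse both the schedule and the precedence constraints. The last claim follows.
\end{proof}

\subsection{Inapproximability for Coverage Functions}

In Red-Blue Set Cover we are given a family of sets of red and blue points. We must choose sets that cover all blue points and as few red points as possible. For every fixed $\epsilon>0$, this problem has no polynomial-time $2^{\log^{1-\epsilon}s}$-approximation on instances of size $s$ unless P${}={}$NP~\cite{CDKM}.

\begin{theorem}\label{thm:hard}
For every fixed $\epsilon>0$, RAC has no polynomial-time $2^{\log^{1-\epsilon}N}$-approximation unless P${}={}$NP. This holds even without precedence constraints and with one unit-weight coverage function per agent.
\end{theorem}

\begin{proof}
The elements are the sets and the red points. One agent has cost $1$ on red points and cost $0$ on sets. Her function is the fraction of blue points covered by the chosen sets. Let $P$ exceed the number of red points. For each set $S$ and each red point $e\in S$, add an agent with cost $P$ on $S$, cost $0$ elsewhere, and function $X\mapsto\mathbf 1[e\in X]$. This agent pays $P$ if $S$ precedes $e$, and $0$ otherwise.

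Given a cover with $q$ red points, list those points, then its sets, then the other red points, and then the other sets. This ranking costs at most $q$. Conversely, in a ranking of cost $q<P$, every set follows its red points. So the sets in the shortest prefix that covers the blue points contain at most $q$ red points. If a ranking costs at least $P$, then any cover is cheaper. The reduction therefore preserves the ratio, and $N$ is polynomial in $s$.
\end{proof}

\section{Conclusion}

Agents who disagree about both costs and values can still share a nearly fair ordering that is efficiently computable, provided their functions are additive. In particular, single-machine scheduling with any number of scenarios has a polylogarithmic approximation. The algorithm runs in polynomial time when the weights or the processing times are polynomially bounded, and in quasi-polynomial time otherwise.

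Two questions remain open. The first is whether general MFAS, and hence scheduling with arbitrary numbers, has a polylogarithmic approximation in polynomial time. Our extra loss comes from the factor $\Gamma=(10/\eta)^L$ when $\eta=1/\lambda$. The second is the correct exponent of the logarithm, for which our upper bounds are far from the lower bound of~\cite{MMS}.

\end{document}
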